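\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\pp}{\succcurlyeq}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\pf}[1]{\bigskip\noindent{\sc Proof of #1.}}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1} [#2]\\}
\newcommand{\ep}{~$\Box$}

\title{Cauchy's Equation for Anticomonotonicity:\\ The Exact Regularity Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Principi, Wakker, and Wang showed that a continuous or monotonic functional on bounded acts is linear if it is additive for anticomonotonic (``AC'') pairs. They asked whether AC additivity implies additivity without any regularity. We show that it does if and only if there are finitely many events, and we identify what must be added otherwise. A functional is linear if and only if it is AC additive and continuous along line segments. It is additive if and only if it is AC additive and the diversification benefit of a position vanishes with its size. Both characterizations cover unbounded acts, including all $L^p$ spaces. Linearity fails if one discontinuity per line is allowed. For law-invariant functionals on atomless probability spaces, AC additivity implies additivity with no regularity at all. As an application, AC independence characterizes affine representations of preferences without monotonicity.

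\medskip\noindent
\textbf{Keywords}: Anticomonotonicity, Cauchy's equation, mixture continuity, law invariance, state-dependent utility

\noindent\textbf{JEL Classification}: D81, C60, C02
\end{abstract}

\section{Introduction}

Two random variables are anticomonotonic (AC) if they never move in the same direction, so that each hedges the other. Restricting additivity to comonotonic pairs leads to the Choquet integral (Schmeidler, 1986). Aouani, Chateauneuf, and Ventura (2021) studied AC restrictions for such integrals, and He, Liu, and Wang (2026) related them to risk attitudes. Principi, Wakker, and Wang (2025; PWW henceforth) discovered that restricting additivity to AC pairs often loses nothing. By their Theorem 1, an AC additive functional on the bounded acts is additive if it is sup-norm continuous, if it is monotonic, or if the state space is finite. In the first two cases it is linear. They derived new foundations of expected utility, bookmaking, and no-arbitrage pricing from this theorem.

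PWW left open whether regularity can be dropped for infinite state spaces (see the paragraph before their Lemma 11). They expected that it cannot. To our knowledge the question has remained open, and their theorem has remained the most general of its kind. We confirm their expectation for every infinite sigma-algebra, including the subsets of $\N$ (Theorem \ref{thm:counter}).

It then remains to determine what regularity is needed. Our main result (Theorem \ref{thm:main}) gives necessary and sufficient conditions, one for additivity and one for linearity. They concern one line at a time and use no topology or monotonicity on the space of acts. This requires a different method. PWW reach general acts as uniform limits of simple acts, but continuity along lines gives no access to such limits: a line through two simple acts contains only simple acts. We instead construct a group of acts that is small enough for AC additivity to imply additivity on it, yet large enough to span all bounded acts. The result extends to unbounded acts.

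Two further results follow. Law invariance can replace regularity altogether (Theorem \ref{thm:law}). And in the setup of Anscombe and Aumann (1963), the theorem of Herstein and Milnor (1953) needs independence only for AC acts, even if monotonicity fails (Theorem \ref{thm:pref}). Appendix A shows that counterexamples on bounded acts cannot be Borel measurable and require some form of the axiom of choice. It also settles, for Cauchy's equation, PWW's conjecture on maxmin related acts.

\section{Anticomonotonic additivity: necessary and sufficient regularity}

This section characterizes additive and linear functionals. Let $\Omega$ be a nonempty {\it state space} with a sigma-algebra $\F$ of {\it events}. Throughout, $\X$ is a linear space of measurable functions from $\Omega$ to $\R$, called {\it acts}. We assume that $\X$ is {\it solid}: if $X\in\X$, $Y$ is measurable, and $|Y|\le|X|$, then $Y\in\X$. Examples are the space $B=B(\Omega,\F)$ of bounded acts used by PWW, with sup-norm $\|\cdot\|$, the space of all measurable functions, and all $L^p$ and Orlicz spaces.\footnote{We view a functional on equivalence classes as a functional on their representatives. Two acts that are AC outside a null event have versions that are AC everywhere: on that event, give both their values at one fixed other state.} An act is {\it simple} if it takes finitely many values.

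Acts $X,Y$ are {\it AC} if
\[
\text{for all }\omega,\omega':\quad (X(\omega)-X(\omega'))(Y(\omega)-Y(\omega'))\le0,
\]
and {\it comonotonic} if $X,-Y$ are AC. For $I:\X\to\R$, the {\it diversification benefit} of a pair is
\[
\Delta(X,Y)=I(X)+I(Y)-I(X+Y).
\]
We call $I$ {\it additive} if $\Delta$ vanishes for all pairs, and {\it AC additive} if it vanishes for all AC pairs. It is {\it homogeneous} if $I(tX)=tI(X)$ for all $X$ and real $t$, and {\it linear} if it is both additive and homogeneous. It is {\it monotonic} if $X\ge Y$ implies $I(X)\ge I(Y)$. Finally, it is {\it mixture continuous} if, for all $X,Y$, the function $\alpha\mapsto I(\alpha X+(1-\alpha)Y)$ is continuous on $[0,1]$.

\begin{theorem}[Exact regularity]\label{thm:main}
Let $I$ be a functional on a solid space $\X$.
\begin{enumerate}[label=(\alph*)]
\item $I$ is additive if and only if it is AC additive and
\begin{equation}\label{eq:van}
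\text{for all }X,Y:\quad \lim_{t\downarrow0}\Delta(X,tY)=0.
\end{equation}
\item $I$ is linear if and only if it is AC additive and mixture continuous.
\end{enumerate}
\end{theorem}

Part (b) contains both regularity cases of PWW's theorem. This is clear for continuity. For monotonicity, note that constants are AC with all acts, so that $I(X+c)=I(X)+I(c)$. The function $c\mapsto I(c)$ is then additive and monotonic, hence linear, and
\begin{equation}\label{eq:lip}
|I(X)-I(Y)|\le I(1)\,\|X-Y\|.
\end{equation}
Unlike those two conditions, mixture continuity holds for every linear functional.

Appendix B contains the proofs. The one for Theorem \ref{thm:main} runs as follows. PWW's argument for finite spaces gives additivity for acts that have bounded variation along a common ranking of the states. We call an act thin if its values have expansions with suitably small integer digits. Thin acts form a group, and any two of them have bounded variation when states are ranked by their digits. Additivity therefore holds for rational combinations of thin acts, and Eq.\ \ref{eq:van} extends it to real combinations. But every act with values in $[0,1)$ equals
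\[
X_0+\rho X_1+\rho^2X_2+\rho^3X_3
\]
with thin $X_j$, where $\rho>0$ solves $\rho^4+7\rho=1$. Unbounded acts are reduced to bounded ones by a state-dependent change of unit.\footnote{Groups of reals defined by digit restrictions go back to Erd\H{o}s and Volkmann (1966). That finitely many dilates of a small group can sum to $\R$ is familiar from Edgar and Miller (2003). Our construction is explicit and does not use their theorems.}

Solidity cannot simply be omitted. Aarnes (1991) constructed a nonlinear monotonic functional on the continuous functions on a square that is linear on $\{f(Z):f\text{ continuous}\}$ for each $Z$. It is AC additive, because AC acts are Lipschitz functions of their difference, and it is continuous by Eq.\ \ref{eq:lip}.

\section{Anticomonotonic additivity without regularity: new functionals}

We next answer PWW's question. Probability measures are countably additive in what follows.

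\begin{theorem}\label{thm:counter}
Assume that (a) $\F$ is infinite and $\X=B$, or that (b) $\F$ carries an atomless probability measure $P$ and $\X\supset B$. Then there are a functional $I:\X\to\R$ and a linear subspace $L\subset\X$ such that:
\begin{enumerate}[label=(\roman*)]
\item $I$ is AC additive but not additive;
\item $I$ is linear on $L$ and zero outside $L$;
\item $I$ vanishes on simple acts.
\end{enumerate}
In case (b), $I$ can be taken to agree on acts that are equal $P$-almost surely.

On $B$, AC additivity is equivalent to additivity if and only if $\F$ is finite.
\end{theorem}

By (ii), $I$ is homogeneous. Moreover, a line either lies in $L$ or meets it at most once. Hence, {\it on every line, $I$ agrees with an affine function except at one point at most}. Mixture continuity in Theorem \ref{thm:main} thus cannot be weakened to homogeneity, to measurability or local boundedness along lines, or to continuity with one exception per line.

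The functional comes from differentiation with respect to a reference act $\tau$. Roughly, $L$ consists of the acts that are differentiable functions of $\tau$, and $I$ evaluates the derivative. If $X,Y$ are AC and one of $X$, $Y$, $X+Y$ has a nonzero derivative, then inverting a Lipschitz function shows that all three are differentiable. This gives AC additivity. However, $\tau$ is the sum of the two acts formed from its odd and its even binary digits. Their ranges are null sets, so neither can have a nonzero derivative.

\section{Anticomonotonic additivity without regularity: law invariance}

Given a probability measure $P$, we call $I$ {\it law invariant} if it agrees on acts with the same distribution. Most risk measures used in practice have this property. It rules out the functionals of the preceding section.

\begin{theorem}\label{thm:law}
Let $P$ be atomless. A law-invariant functional $I$ on a solid space $\X$ is AC additive if and only if it is additive. For $\X=B$, these functionals are exactly those of the form $I(X)=a(\E_P X)$ with $a:\R\to\R$ additive.
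\end{theorem}

The theorem belongs to the literature on the ``collapse to the mean'' (Bellini et al., 2021; Liebrich, 2026). It assumes no continuity, monotonicity, or convexity. The proof writes a centered act as a difference of acts that must receive the same value, an idea that Kwapie\'n (1984) used for linear functionals. Since additivity is not yet available here, all acts involved must be kept of bounded variation. On general solid spaces, even linear law-invariant functionals need not be functions of the mean (Chen et al., 2021).

\section{Anticomonotonic independence without monotonicity}

In this section only, acts take values in a convex subset $\mathcal C$ of a real linear space, for instance a set of lotteries. Elements of $\mathcal C$ are {\it outcomes}, identified with constant acts, and $\pp$ is a preference relation on acts. We use PWW's definitions. An act is a map $X:\Omega\to\mathcal C$ whose values lie between two outcomes in preference, and under which every preference interval has an event as its inverse image. Here a preference interval is a set of outcomes that contains $y$ whenever it contains some $x,z$ with $x\pp y\pp z$. Statewise mixtures of acts are assumed to be acts. Acts $X,Y$ are AC if no two states satisfy both $X(\omega)\succ X(\omega')$ and $Y(\omega)\succ Y(\omega')$.

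{\it Weak ordering} means completeness and transitivity. {\it Mixture continuity} of $\pp$ means that, for all acts $X,Y,Z$, the sets of $\alpha\in[0,1]$ with $\alpha X+(1-\alpha)Z\pp Y$ and with $Y\pp\alpha X+(1-\alpha)Z$ are closed. {\it Independence} requires, for all acts $X,Y,C$ and $0<\alpha<1$,
\begin{equation}\label{eq:ind}
X\sim Y\ \Longrightarrow\ \alpha X+(1-\alpha)C\sim\alpha Y+(1-\alpha)C.
\end{equation}
{\it AC independence} requires this only when $C$ is AC with both $X$ and $Y$.\footnote{This is the formulation in PWW's \S4. Their Definition 3 takes $Y$ constant. By transitivity, the two are equivalent whenever each act is indifferent to some outcome, as is the case in their Theorem 4.} A functional is {\it affine} if it preserves mixtures.

\begin{theorem}\label{thm:pref}
In this setup, each of the following statements implies the others.
\begin{enumerate}[label=(\roman*)]
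\item $\pp$ is a mixture continuous weak order satisfying independence.
\item $\pp$ is a mixture continuous weak order satisfying AC independence.
\item There is an affine functional $I$ with $X\pp Y\Leftrightarrow I(X)\ge I(Y)$.
\end{enumerate}
\end{theorem}

PWW's Theorem 4 gives the equivalence of (i) and (ii) for monotonic preferences. It allows general mixture spaces of outcomes, whereas we assume a convex set. Dropping monotonicity admits state-dependent utility. For finite $\Omega$ with all subsets measurable, (iii) says that $\pp$ maximizes $\sum_\omega U_\omega(X(\omega))$ with affine functions $U_\omega$.

Mixture continuity is needed for the equivalence of the two independence axioms. Take $\mathcal C=\R$, an infinite $\F$, and any probability measure $P$. Let $\pp$ maximize $G=\E_P+I$, with $I$ from Theorem \ref{thm:counter}(a). Then $X\sim G(X)$ for all $X$, and AC independence holds because $G$ is homogeneous and AC additive. Independence would give $\frac12X+\frac12Y\sim\frac12G(X)+\frac12G(Y)$ for all $X,Y$. It therefore fails, because $G$ is not additive.

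\section{Conclusion}

On bounded acts, AC additivity alone implies additivity exactly when there are finitely many events. On every solid space, what it lacks is a continuity condition along lines, and for law-invariant functionals on atomless spaces it lacks nothing. We have not classified all solid spaces on which AC additivity alone suffices. The space of all real sequences is one of them, by Lemma \ref{lem:rank} below, because every sequence is a difference of two nondecreasing ones.

\section*{Appendix A: Measurability and maxmin relatedness}

This appendix treats two variations for $\X=B$. The first gives weak conditions under which a solution is also sup-norm continuous.

\begin{proposition}\label{prop:borel}
For an AC additive $I:B\to\R$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $I$ is linear and sup-norm continuous.
\item $I$ is Borel measurable for the sup-norm.
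\item $I$ is bounded on each norm-bounded set of pairwise comonotonic acts.
\end{enumerate}
In Zermelo--Fraenkel set theory (ZF) with dependent choice, if every set of reals has the Baire property, then every AC additive $I:B\to\R$ satisfies (i).
\end{proposition}

Shelah (1984) proved that the assumptions of the last sentence are consistent if ZF is. Hence, if ZF is consistent, Theorem \ref{thm:counter}(a) cannot be proved with only dependent choice in place of the axiom of choice.

The second variation restricts additivity further. Call $X,Y$ {\it maxmin AC} if at every state at least one of them attains its maximum, or if at every state at least one of them attains its minimum. Such pairs are AC. Following Anger's (1977) weakening of comonotonicity, PWW (Appendix A) conjectured that these pairs suffice for several of their results. They do suffice for PWW's Theorem 1, but not for ours.

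\begin{proposition}\label{prop:maxmin}
Let $I:B\to\R$ be additive for maxmin AC pairs. Then $I$ is additive if $\F$ is finite, and linear if it is sup-norm continuous or monotonic. If $\F$ is infinite, then $I$ can be homogeneous and mixture continuous without being additive.
\end{proposition}

\section*{Appendix B: Proofs}

We begin with two lemmas and then follow the order of the statements. A {\it ranking} is a weak order on $\Omega$. An act is {\it nondecreasing} for it if $X(\omega)\le X(\omega')$ whenever $\omega$ is ranked weakly below $\omega'$. The first lemma isolates the argument of PWW's Lemma 11.

\begin{lemma}\label{lem:rank}
Let $I:\X\to\R$ be AC additive, and let $K$ be the cone of acts in $\X$ that are nondecreasing for a given ranking. Then $I$ is additive on the linear space $K-K$. In particular, for every $X$, the function $t\mapsto I(tX)$ is additive, and $I(tX)=tI(X)$ for rational $t$.
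\end{lemma}

\noindent{\sc Proof.}
The AC pairs $(0,0)$ and $(X,-X)$ give $I(0)=0$ and $I(-X)=-I(X)$. For $V,V'\in K$, the pair $V,-V'$ is AC, so $I(V-V')=I(V)-I(V')$. Replacing $V$ by $V+V'$ gives additivity on $K$. The two identities together give additivity on $K-K$. For the last claim, rank states by $X$.\ep

\medskip
Call $W\in\X$ a {\it unit} if its values lie in $\{0\}\cup\{2^n:n\in\mathbb Z\}$. By solidity, $I_W(Z)=I(WZ)$ defines a functional on $B$. For every $c>0$,
\begin{equation}\label{eq:unit}
W(\omega)<W(\omega')\ \text{ and }\ z,z'\in[2c,4c]\quad\Longrightarrow\quad W(\omega)z\le W(\omega')z'.
\end{equation}

\begin{lemma}\label{lem:unit}
If $I$ is AC additive, then so is every $I_W$. If every $I_W$ is additive, then so is $I$.
\end{lemma}

\noindent{\sc Proof.}
Let $Z,Z'\in B$ be AC and bounded in absolute value by $c>0$. Rank states first by $W$ and then by $Z-Z'$. On each level set of $W$, both $Z$ and $-Z'$ are nondecreasing. By Eq.\ \ref{eq:unit}, the acts $W(3c+Z)$, $W(3c-Z')$, and $3cW$ belong to $K$. Hence $WZ,WZ'\in K-K$, and Lemma \ref{lem:rank} proves the first claim.

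Given $X,Y\in\X$, round each nonzero value of $|X|+|Y|$ up to an integer power of 2. The result $W$ is measurable and at most $2(|X|+|Y|)$, so it is a unit. We have $X=WZ$ and $Y=WZ'$ for some $Z,Z'\in B$. This proves the second claim.\ep

\pf{Theorem \ref{thm:main}}
Necessity is clear in both parts. For sufficiency in (a), note that each $I_W$ inherits Eq.\ \ref{eq:van}. By Lemma \ref{lem:unit}, we may thus assume $\X=B$.

Let $\rho$ be the positive solution of $\rho^4+7\rho=1$, so that $1/8<\rho<1/7$. Put $s_k=k(k-1)/2$ for $k\ge1$. Then $s_1=0$ and $s_{k+1}=s_k+k$. An act is {\it thin} if it can be written as
\[
X=\sum_{k\ge1}a_k\,\rho^{s_k},
\]
where the $a_k:\Omega\to\mathbb Z$ are measurable and, for some constant $c\ge1$, $|a_k|\le c\,2^k$ for all $k$. Such series converge uniformly. We do not need the representation to be unique. Thin acts form an additive group that contains the constant 1.

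\step{1}{Additivity on thin acts}
Let $X,Y$ be thin, with digits $a_k,b_k$ and a common constant $c$. Rank states lexicographically by $(a_1,b_1,a_2,b_2,\ldots)$. The vector $(a_1,b_1,\ldots,a_k,b_k)$ takes at most
\[
\prod_{i=1}^k(3c\,2^i)^2=(36c^2)^k\,4^{s_k}
\]
values. Number these values $1,2,\ldots$ in lexicographic order, and let $r_k(\omega)$ be the number of the value taken at $\omega$. Define
\[
V=\sum_{k\ge1}2c\,2^k\,r_k\,\rho^{s_k}.
\]
The $k$th term is measurable and at most $2c\,(72c^2)^k(4\rho)^{s_k}$. These bounds are summable because $4\rho<1$ and $s_k$ grows quadratically. Hence $V\in B$.

Let $\omega$ be ranked weakly below $\omega'$, and fix $k$. Either $r_k(\omega')=r_k(\omega)$, and then $a_k(\omega')=a_k(\omega)$, or $r_k(\omega')\ge r_k(\omega)+1$, while $|a_k(\omega')-a_k(\omega)|\le2c\,2^k$. Thus $2c\,2^kr_k+a_k$ is nondecreasing, and the same holds with $b_k$. Summing over $k$ shows that $V$, $V+X$, and $V+Y$ are nondecreasing. Lemma \ref{lem:rank} gives $I(X+Y)=I(X)+I(Y)$.

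\step{2}{Thin acts span $B$ over $\R$}
For every $n\ge0$ there are integers $m_{n,j}$ with
\[
\rho^n=\sum_{j=0}^3m_{n,j}\,\rho^j,\qquad |m_{n,j}|\le2^n.
\]
This is trivial for $n\le3$. For larger exponents it follows by induction, because $\rho^{n+4}=\rho^n-7\rho^{n+1}$ and $2^n+7\cdot2^{n+1}<2^{n+4}$.

Let $Z$ be an act with values in $[0,1)$. Set $Z_0=Z$ and $e_0=0$. For $n\ge1$, set $e_n=\lfloor Z_{n-1}/\rho\rfloor$ and $Z_n=Z_{n-1}/\rho-e_n$. Then $0\le Z_n<1$, the $e_n$ are measurable with values in $\{0,\ldots,7\}$, and $Z=\sum_{n\ge0}e_n\rho^n$. Grouping the indices $s_k,\ldots,s_k+k-1$ gives
\[
Z=\sum_{k\ge1}\rho^{s_k}\sum_{i=0}^{k-1}e_{s_k+i}\,\rho^i=\sum_{j=0}^3\rho^jX_j,
\qquad
X_j=\sum_{k\ge1}\Big(\sum_{i=0}^{k-1}e_{s_k+i}\,m_{i,j}\Big)\rho^{s_k}.
\]
The sum in parentheses is an integer of absolute value at most $7\cdot2^k$, so each $X_j$ is thin. Every bounded act is a linear combination of 1 and such a $Z$.

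\step{3}{From rational to real coefficients}
For fixed $X,Y$, let $\phi(t)=I(X+tY)-I(tY)$. Since $t\mapsto I(tY)$ is additive,
\[
\phi(t+h)-\phi(t)=-\Delta(X+tY,hY).
\]
Eq.\ \ref{eq:van}, used in the directions $Y$ and $-Y$, shows that $\phi$ is continuous. Consequently, for thin $X_1,\ldots,X_n$, the function
\[
F(t_1,\ldots,t_n)=I\Big(\sum_it_iX_i\Big)-\sum_iI(t_iX_i)
\]
is continuous in each variable separately. It vanishes on $\mathbb Z^n$ by Step 1, and then on $\mathbb Q^n$ by Lemma \ref{lem:rank}. Passing from rational to real values in one variable after another gives $F=0$.

By Step 2, any $X,Y\in B$ can be written as $\sum t_iX_i$ and $\sum t_i'X_i$ with one finite list of thin acts. Therefore
\[
I(X+Y)=\sum_iI((t_i+t_i')X_i)=\sum_iI(t_iX_i)+\sum_iI(t_i'X_i)=I(X)+I(Y).
\]
This proves (a).

For (b), mixture continuity makes $t\mapsto I(X+tY)$ continuous on $\R$ for all $X,Y$. With $I(0)=0$, this gives Eq.\ \ref{eq:van}, so $I$ is additive. Each function $t\mapsto I(tX)$ is additive and continuous, so $I$ is homogeneous.\ep

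\pf{Theorem \ref{thm:counter}}
If $\F$ is finite, number its atoms and let $N(\omega)$ be the number of the atom containing $\omega$. For large $c$, $X=(X+cN)-cN$ is a difference of acts that are nondecreasing in $N$. By Lemma \ref{lem:rank}, AC additivity implies additivity. It remains to construct $I$.

We use standard facts about Lipschitz functions (e.g., Evans and Gariepy, 1992, Chapter 3). A real Lipschitz function on a subset of $\R$ has a Lipschitz extension to $\R$. A Lipschitz $f:\R\to\R$ is differentiable almost everywhere and maps Lebesgue null sets to null sets. If $R_f$ denotes the set where $f'$ exists and is nonzero, then $f(\R\setminus R_f)$ is null.

Further, $R_f$ has a countable partition into sets $R_i$ such that, for some constants $c_i$,
\begin{equation}\label{eq:inv}
|x-y|\le c_i\,|f(x)-f(y)|\qquad\text{for all }x,y\in R_i.
\end{equation}
Indeed, each $x\in R_f$ has a least $n\ge1$ such that $|x-y|\le n|f(x)-f(y)|$ whenever $|x-y|\le1/n$. Classify the points $x$ by this $n$ and by $\lfloor nx\rfloor$. By Eq.\ \ref{eq:inv}, $f$ has a Lipschitz inverse on each piece. Hence $R_f\cap f^{-1}(N)$ is null whenever $N$ is null.

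In Steps 1--4, $S$ is a probability space and $\tau:S\to[0,1)$ is uniformly distributed. Subsets of events of probability zero are called {\it negligible}. The functions and sets considered need not be measurable.

\step{1}{A functional $J$ on $\R^S$}
Choose an ultrafilter $\UU$ on $S$ that contains the complement of every negligible set. The functions that vanish on some member of $\UU$ form a linear subspace of $\R^S$ not containing 1. Choose a linear functional $\Lambda$ on $\R^S$ that vanishes on this subspace and has $\Lambda(1)=1$.

Let $L_0$ consist of all $u:S\to\R$ for which there are countably many disjoint sets $E_j$ and Lipschitz functions $f_j:\R\to\R$ such that
\[
\bigcup_jE_j\in\UU\qquad\text{and}\qquad u=f_j\circ\tau\ \text{ on }E_j.
\]
Given such a representation, put $u'(s)=f_j'(\tau(s))$ if $s\in E_j$ and this derivative exists, and $u'(s)=0$ otherwise.

The number $\Lambda(u')$ does not depend on the representation. To see this, let $(\tilde E_i,\tilde f_i)$ be another one. On $E_j\cap\tilde E_i$, the values of $\tau$ are zeros of $f_j-\tilde f_i$. A zero at which the derivative exists and is nonzero is an isolated zero, and there are only countably many of those. So $f_j'\circ\tau$ and $\tilde f_i'\circ\tau$ exist and agree on $E_j\cap\tilde E_i$ outside a negligible set. The two versions of $u'$ therefore agree on a member of $\UU$.

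Taking common refinements of representations shows that $L_0$ is a linear space and that $u\mapsto\Lambda(u')$ is linear on it. Define
\[
J(u)=\Lambda(u')\ \text{ for }u\in L_0,\qquad J(u)=0\ \text{ for }u\notin L_0.
\]
In particular, $J(\tau)=1$.

\step{2}{If $J(u)\ne0$ and $N\subset\R$ is null, then $u^{-1}(N)\notin\UU$}
We have $u\in L_0$ and $\{u'=0\}\notin\UU$, so $\{u'\ne0\}\in\UU$. The intersection of this set with $u^{-1}(N)$ is contained in
\[
\bigcup_j\tau^{-1}\big(R_{f_j}\cap f_j^{-1}(N)\big),
\]
which is negligible. The claim follows.

\step{3}{If $u=h\circ v$ with $h$ Lipschitz and $J(u)\ne0$, then $v\in L_0$}
Step 2 with $N=h(\R\setminus R_h)$ gives $v^{-1}(R_h)\in\UU$. Partition $R_h$ into sets $R_i$ as in Eq.\ \ref{eq:inv}, and let $(E_j,f_j)$ represent $u$. For $s,\tilde s\in E_j\cap v^{-1}(R_i)$,
\[
|v(s)-v(\tilde s)|\le c_i\,|u(s)-u(\tilde s)|\le c_i\operatorname{Lip}(f_j)\,|\tau(s)-\tau(\tilde s)|.
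\]
Thus $v$ is a Lipschitz function of $\tau$ on each of these countably many disjoint sets. Their union belongs to $\UU$.

\step{4}{$J$ is AC additive}
Let $x,y:S\to\R$ be AC and put $v=x-y$. Then
\[
|x(s)-x(\tilde s)|+|y(s)-y(\tilde s)|=|v(s)-v(\tilde s)|
\]
for all $s,\tilde s$. So $x$, $y$, and $x+y$ are Lipschitz functions of $v$. If $v\in L_0$, then all three belong to $L_0$, where $J$ is linear. If $v\notin L_0$, then $J$ vanishes at all three by Step 3. In both cases $J(x+y)=J(x)+J(y)$.

\step{5}{Transfer to $\X$}
We construct a linear map $X\mapsto\hat X$ from $\X$ to $\R^S$ with three properties: it preserves AC; the values of $\hat X$ lie in the closure of the range of $X$; and $\hat T=\tau$ for some act $T$ with values in $[0,1)$.

In case (b), take $S=(\Omega,\F,P)$, $\hat X=X$, and any uniformly distributed $T=\tau$. Changing a function on a negligible set does not change its $J$ value.

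In case (a), take $S=[0,1)$ with Lebesgue measure and $\tau(s)=s$. An infinite sigma-algebra contains a countably infinite partition of $\Omega$ into nonempty events. Index such a partition as $(A_q)$ by the rationals $q\in[0,1)$. Choose $\omega_q\in A_q$, and let $T=q$ on $A_q$. With a fixed free ultrafilter $\mathcal V$ on the positive integers, define
\[
\hat X(s)=\lim_{n\to\mathcal V}X\big(\omega_{\lfloor ns\rfloor/n}\big).
\]
The limit exists because $X$ is bounded. Ultrafilter limits preserve sums, products, and weak inequalities, and $\lfloor ns\rfloor/n\to s$. So the map is linear and has the three properties.

Put $I(X)=J(\hat X)$ and $L=\{X:\hat X\in L_0\}$. Then (ii) holds, and $I$ is AC additive by Step 4. By Step 2, $I$ vanishes on every act whose range has null closure, which gives (iii). Finally, take the binary expansion $T=\sum_{n\ge1}d_n2^{-n}$, and let $T_1$ and $T_2$ be the sums over odd and even $n$. These are bounded acts. For every $k$, the range of each is covered by $2^k$ closed intervals of length $4^{-k}$. Hence
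\[
I(T_1)=I(T_2)=0,\qquad I(T_1+T_2)=J(\tau)=1,
\]
and $I$ is not additive.\ep

\pf{Theorem \ref{thm:law}}
Let $I$ be law invariant and AC additive, and fix a unit $W$. By Lemma \ref{lem:unit}, it suffices to show that $I_W$ is additive. Since $P$ is atomless and $W$ takes countably many values, there is a uniformly distributed $\tau:\Omega\to[0,1)$ independent of $W$. It is obtained by choosing a conditionally uniform variable on each nonnull level set of $W$.

\step{1}{A space on which $I$ is additive}
Consider families $f=(f_w)$ of functions on $[0,1)$, indexed by the values of $W$. Call $f$ {\it admissible} if there is a $c>0$ with $\sup|f_w|+\TV(f_w)\le c$ for all $w$, where $\TV$ denotes total variation. For measurable $\sigma:\Omega\to[0,1)$, let $f[\sigma]\in\X$ be the act $\omega\mapsto W(\omega)f_{W(\omega)}(\sigma(\omega))$.

Put $f_w^-(t)=3c+\TV(f_w|_{[0,t]})$ and $f_w^+=f_w+f_w^-$. Both are nondecreasing with values in $[2c,4c]$. By Eq.\ \ref{eq:unit}, $f^+[\tau]$ and $f^-[\tau]$ are nondecreasing when states are ranked first by $W$ and then by $\tau$. By Lemma \ref{lem:rank}, $\Phi(f)=I(f[\tau])$ is additive on the admissible families.

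\step{2}{$\Phi(f)=0$ if every $f_w$ has integral zero}
We use the transfer operator of the doubling map,
\[
(Ag)_w(t)=\tfrac12g_w(t/2)+\tfrac12g_w((t+1)/2).
\]
It preserves admissibility and integrals, and $\TV((Ag)_w)\le\frac12\TV(g_w)$. Let $\tau_1=2\tau\bmod1$ and $\tau_2=(\tau+\frac12)\bmod1$. Both are uniform and independent of $W$, and
\[
(Ag)[\tau_1]=\tfrac12g[\tau]+\tfrac12g[\tau_2].
\]
For admissible $g$, the act $g[\tau_2]$ equals $\tilde g[\tau]$ for an admissible $\tilde g$, obtained by rotating each $g_w$. Law invariance and Step 1 therefore give
\[
\Phi(Ag)=I((Ag)[\tau_1])=\tfrac12I(g[\tau])+\tfrac12I(g[\tau_2])=\Phi(g).
\]
A function with integral zero is bounded in absolute value by its total variation. So if $f$ is admissible and all $f_w$ have integral zero, then $g=\sum_{n\ge0}A^nf$ converges uniformly and is admissible. Since $f=g-Ag$, we obtain $\Phi(f)=0$.

\step{3}{Reduction to conditional means}
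Let $Z\in B$. If $P(W=w)>0$, let $q_w$ and $m_w$ be the right-continuous quantile function and the mean of $Z$ conditional on $W=w$. Otherwise let both be zero. View $m_w$ as a constant function. The families $q$ and $m$ are admissible, and $WZ$ has the distribution of $q[\tau]$. By Step 2,
\[
I_W(Z)=\Phi(q)=\Phi(m).
\]
As $m$ depends linearly on $Z$, the functional $I_W$ is additive.

For $\X=B$, taking $W=1$ gives $I(Z)=I(\E_PZ)$. This is the stated form, with $a$ the restriction of $I$ to constants. The converse implications are immediate.\ep

\pf{Theorem \ref{thm:pref}}
Clearly (iii)$\Rightarrow$(i)$\Rightarrow$(ii). Assume (ii). Herstein and Milnor (1953) proved that a mixture continuous weak order on a convex set that satisfies Eq.\ \ref{eq:ind} has an affine representation. Constant acts are AC, so an affine $U$ represents $\pp$ on $\mathcal C$. The acts are then the maps $X$ for which $U\circ X$ is measurable and lies between two values of $U$. Acts $X,Y$ are AC exactly when $U\circ X,U\circ Y$ are.

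If $U$ is constant, then all pairs are AC and the same theorem gives (iii). Otherwise, translate $\mathcal C$ and normalize $U$ so that $\mathcal C$ contains a segment $[-e,e]$ with $U(te)=t$. Then $\beta X$ is a mixture of $X$ and the constant act 0 for $\beta\in[0,1]$. AC independence gives
\begin{equation}\label{eq:scale}
X\sim Y\ \Longrightarrow\ \beta X\sim\beta Y.
\end{equation}
Mixture continuity and connectedness of $[0,1]$ give {\it solvability}: if $X\pp Y\pp Z$, then $Y$ is indifferent to some mixture of $X$ and $Z$.

\step{1}{A mixture continuous representation}
For each act $X$, we have $e\succ\alpha X\succ-e$ for all small $\alpha>0$. By solvability, $\alpha X\sim x$ for some outcome $x$. Define $I(X)=U(x)/\alpha$, using any $\alpha\in(0,1]$ and outcome $x$ with $\alpha X\sim x$. By Eq.\ \ref{eq:scale}, this does not depend on the choice, indifferent acts receive the same value, and $I(\beta X)=\beta I(X)$ for $\beta\in[0,1]$. On outcomes, $I=U$.

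If $X\succ0$, then $X\succ\beta e\succ0$ for some small $\beta>0$. Hence $\beta e\sim\alpha X$ for some $\alpha$, and $I(X)>0$. If $X\succ Y\succ0$, then $Y\sim\alpha X$ for some $\alpha<1$, so $I(X)>I(Y)$. The symmetric arguments apply to acts below 0, and the signs of $I$ settle all other comparisons. So $I$ represents $\pp$.

The range of $I$ is an interval, because $I(\beta X)=\beta I(X)$. On any segment of acts, the sets of mixture weights with $I\ge r$ and with $I\le r$ are closed for $r$ in that range, by mixture continuity of $\pp$. For other $r$ they are empty or all of $[0,1]$. Thus $I$ is mixture continuous.

\step{2}{$I$ preserves mixtures of AC acts}
Let $X,Y$ be AC and $0<\alpha<1$. Choose $\beta\in(0,1]$ and outcomes $x,y$ with $\beta X\sim x$ and $\beta Y\sim y$. Two applications of AC independence give
\[
\alpha\beta X+(1-\alpha)\beta Y\sim\alpha x+(1-\alpha)\beta Y\sim\alpha x+(1-\alpha)y.
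\]
Apply $I$ and divide by $\beta$.

\step{3}{Acts with values in the segment}
For real-valued $Z\in B$, put $J(Z)=I(\varepsilon Ze)/\varepsilon$, where $\varepsilon>0$ and $\varepsilon\|Z\|\le1$. By Step 1, this is independent of $\varepsilon$, and $J$ is mixture continuous. For AC $Z,Z'$ and small $\varepsilon$, Step 2 gives
\[
J(Z+Z')=\frac2\varepsilon\,I\big(\tfrac12\varepsilon Ze+\tfrac12\varepsilon Z'e\big)=J(Z)+J(Z').
\]
By Theorem \ref{thm:main}, $J$ is linear.

\step{4}{General acts}
Fix acts $X,Y$ and $k>0$ with $|U\circ X|,|U\circ Y|\le k$. For each mixture $Z$ of $X$ and $Y$, define the acts
\[
\bar Z=-\frac{U\circ Z}{k}\,e,\qquad Z^0=\frac1{k+1}Z+\frac k{k+1}\bar Z.
\]
Since $Z,\bar Z$ are AC, Steps 2 and 3 give
\[
I(Z)=(k+1)I(Z^0)+J(U\circ Z).
\]
The map $Z\mapsto Z^0$ preserves mixtures. The acts $X^0,Y^0$ have utility zero in every state, so they are AC. By Step 2, the first term on the right is affine in $Z$. The second is affine by Step 3. Hence $I$ is affine.\ep

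\pf{Proposition \ref{prop:borel}}
Clearly (i) implies (ii). Assume (ii), and let $(X_n)$ be a bounded sequence of pairwise comonotonic acts. All $X_n$ are nondecreasing when states are ranked by $\sum2^{-n}X_n$. By Lemma \ref{lem:rank}, the function
\[
\Psi:\ell^1\to\R,\qquad\Psi(a)=I\Big(\sum_na_nX_n\Big)
\]
is additive. It is also Borel measurable. By a theorem of Banach (Kechris, 1995, Theorem 9.10), every Baire measurable homomorphism between Polish groups is continuous. So $\Psi$ is a bounded linear functional, and $(I(X_n))$ is bounded. This proves (iii).

Now assume (iii). Each additive function $t\mapsto I(tX)$ is bounded on $[0,1]$, so $I$ is homogeneous. We need two more facts.

First, $I(X+Z)=I(X)+I(Z)$ whenever $Z$ is simple. Rank states first by $Z$ and then by $X$. Both $Z$ and $X+cZ$ are nondecreasing for large $c$, so Lemma \ref{lem:rank} applies.

Second, $(I(Y_n))$ is bounded whenever $Y_1,Y_2,\ldots$ have disjoint supports and $\|Y_n\|\le1$. Let $N=n$ on $\{Y_n\ne0\}$ and $N=0$ elsewhere. Rank states first by $N$ and then by $\sum_nY_n$. The acts $V_n=1_{\{N\ge n\}}+1_{\{N>n\}}$ and $V_n+Y_n$ are nondecreasing with values in $[0,2]$. So $I(Y_n)=I(V_n+Y_n)-I(V_n)$ is bounded by (iii).

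The set function $\mu(A)=I(1_A)$ is finitely additive. It is also bounded. Indeed, if $\mu$ is unbounded on the subevents of $E$, choose $A\subset E$ with $|\mu(A)|\ge n+|\mu(E)|$. Both $A$ and $E\setminus A$ have $|\mu|\ge n$, and $\mu$ is unbounded within one of them. Setting the other aside and repeating for $n=1,2,\ldots$ would contradict the second fact.

Thus $J(X)=I(X)-\int X\,\mathrm d\mu$ is AC additive, satisfies (iii), and vanishes on simple acts. Homogeneity and both facts apply to $J$. Suppose $J(X)\ne0$ for some $X$. After rescaling and adding a constant, $0\le X<1$. Put $\phi(t)=J(\min(X,t))$. The acts
\[
\frac{\min(X,t)-\min(X,s)}{t-s},\qquad0\le s<t\le1,
\]
are nondecreasing functions of $X$ with values in $[0,1]$. By Lemma \ref{lem:rank} and (iii), $\phi$ is Lipschitz. As $\phi(0)=0\ne\phi(1)$, there are $0=t_0<t_1<\cdots<1$ with $\phi(t_n)=(1-2^{-n})\phi(1)$.

Let $A_n=\{t_{n-1}\le X<t_n\}$. The act $X1_{A_n}$ differs from $\min(X,t_n)-\min(X,t_{n-1})$ by a simple act, so $J(X1_{A_n})\ne0$. Choose $c_n$ with $J(c_nX1_{A_n})=n$, and let $Y_n$ be the fractional part of $c_nX1_{A_n}$. The integer part is simple, so $J(Y_n)=n$. This contradicts the second fact. Hence $J=0$, proving (i).

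The argument, including Banach's theorem, uses only dependent choice. If every set of reals has the Baire property, then so does every subset of a Polish space. In that case $\Psi$ is Baire measurable without assumption (ii), which proves the last claim.\ep

\pf{Proposition \ref{prop:maxmin}}
A pair is maxmin AC if one act is constant, or if both are nonnegative with disjoint supports. For an event $A$ and $a,b\ge0$, it follows that
\[
I((a+b)1_A)+I(b1_{A^c})=I(a1_A+b)=I(a1_A)+I(b1_A)+I(b1_{A^c}).
\]
So $a\mapsto I(a1_A)$ is additive on $[0,\infty)$. Splitting over a common partition gives additivity on nonnegative simple acts, and adding constants extends it to all simple acts. This settles finite $\F$. Simple acts are dense in $B$, so continuity gives additivity on $B$ and then linearity. Monotonicity implies continuity as in Eq.\ \ref{eq:lip}.

Now let $(A_n)_{n\ge1}$ be a partition into nonempty events, $\omega_n\in A_n$, and $\mathcal V$ a free ultrafilter on the positive integers. Let $M$ be the linear space of acts $X$ for which $n\mapsto X(\omega_n)$ is constant on some member of $\mathcal V$. For a maxmin AC pair $X,Y$, the state space is the union of a set where $X$ is constant and a set where $Y$ is constant. So $X\in M$ or $Y\in M$.

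The acts $\sum_n n^{-1}1_{A_n}$ and $\sum_n n^{-2}1_{A_n}$ are linearly independent modulo $M$, because a nonconstant polynomial takes each value finitely often. Hence there is a linear surjection $(\lambda_1,\lambda_2):B\to\R^2$ vanishing on $M$. The functional $I=(\lambda_1^3+\lambda_2^3)^{1/3}$ is homogeneous, mixture continuous, and additive for maxmin AC pairs, but it is not additive.\ep

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}
\item Aarnes, J.\,F. (1991). Quasi-states and quasi-measures. {\it Advances in Mathematics} 86, 41--67.
\item Anger, B. (1977). Representation of capacities. {\it Mathematische Annalen} 229, 245--258.
\item Anscombe, F.\,J., and R.\,J. Aumann (1963). A definition of subjective probability. {\it Annals of Mathematical Statistics} 34, 199--205.
\item Aouani, Z., A. Chateauneuf, and C. Ventura (2021). Propensity for hedging and ambiguity aversion. {\it Journal of Mathematical Economics} 97, 102543.
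\item Bellini, F., P. Koch-Medina, C. Munari, and G. Svindland (2021). Law-invariant functionals that collapse to the mean. {\it Insurance: Mathematics and Economics} 98, 83--91.
\item Chen, S., N. Gao, D.\,H. Leung, and L. Li (2021). Do law-invariant linear functionals collapse to the mean? arXiv:2107.11239.
\item Edgar, G.\,A., and C. Miller (2003). Borel subrings of the reals. {\it Proceedings of the American Mathematical Society} 131, 1121--1129.
\item Erd\H{o}s, P., and B. Volkmann (1966). Additive Gruppen mit vorgegebener Hausdorffscher Dimension. {\it Journal f\"ur die reine und angewandte Mathematik} 221, 203--208.
\item Evans, L.\,C., and R.\,F. Gariepy (1992). {\it Measure Theory and Fine Properties of Functions}. CRC Press.
\item He, X., F. Liu, and R. Wang (2026). Diversification preferences and risk attitudes. arXiv:2601.04067.
\item Herstein, I.\,N., and J. Milnor (1953). An axiomatic approach to measurable utility. {\it Econometrica} 21, 291--297.
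\item Kechris, A.\,S. (1995). {\it Classical Descriptive Set Theory}. Springer.
\item Kwapie\'n, S. (1984). Linear functionals invariant under measure preserving transformations. {\it Mathematische Nachrichten} 119, 175--179.
\item Liebrich, F.-B. (2026). A unifying perspective on the collapse to the mean for law-invariant functionals. arXiv:2608.03466.
\item Principi, G., P.\,P. Wakker, and R. Wang (2025). Anticomonotonicity for preference axioms: The natural counterpart to comonotonicity. {\it Theoretical Economics} 20, 831--855. Numbering as in arXiv:2307.08542.
\item Schmeidler, D. (1986). Integral representation without additivity. {\it Proceedings of the American Mathematical Society} 97, 255--261.
\item Shelah, S. (1984). Can you take Solovay's inaccessible away? {\it Israel Journal of Mathematics} 48, 1--47.
\end{list}

\end{document}
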